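\documentclass[12pt,twoside]{amsart}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{Solving operator polynomial equations by topological degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that self-adjoint matrix equations which have non-zero topological degree, and satisfy an a priori bound independent of the size, remain solvable when the coefficients are operators on a Hilbert space. Solutions exist up to an arbitrarily small compact error, and they exist exactly in the Calkin algebra and in a larger $C^*$-algebra. No compactness, monotonicity or contractivity is assumed. This extends the theorems of Netzer and Thom from matrices to operators, and gives a Brouwer fixed point theorem for non-commutative functions on the operator ball.
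\end{abstract}

\maketitle

Take bounded self-adjoint operators $A,B,C,D,E$ on a Hilbert space, with $A$ positive and invertible. Can the equation
\begin{equation}\label{first}
XAXAX + X^2 + BXCXB + DXD - X + E = 0
\end{equation}
be solved by a self-adjoint operator $X$? In finite dimensions it can, by a degree argument of Netzer and Thom \cite{nt}, which Illmer and Netzer \cite{in} carried over to other finite-dimensional algebras. In infinite dimensions such arguments break down. Brouwer's theorem fails for the Hilbert ball \cite{kak}, and the unit ball of every infinite-dimensional normed space even has a Lipschitz self-map without approximate fixed points \cite{ls}. We return to equation \eqref{first} after Corollary \ref{poly}.

\vspace{0.2cm}

The purpose of this note is to show that the topological degree nevertheless produces solutions, as long as the equation is built from the operations of a $C^*$-algebra. Theorem \ref{main} reduces solvability in operators to an a priori bound for matrices and to the degree of a single map $\R^k\to\R^k$. We apply it to polynomial systems of odd and of even degree, to word equations in positive operators, and to fixed points. As a measure of its strength, Example \ref{kerv} derives from it in a few lines the Kervaire conjecture of group theory, which was settled only recently \cite{oa1}.

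Unless stated otherwise, $H$ is a separable infinite-dimensional complex Hilbert space. We write $B(H)$ for the algebra of bounded operators, and $\mathcal A_h$ for the self-adjoint part of a unital $C^*$-algebra $\mathcal A$. The Calkin algebra is the quotient of $B(H)$ by the compact operators. Operations on tuples are understood entrywise, and the norm of a tuple is the largest norm of an entry.

We treat the coefficients of an equation as further variables. Splitting them into real and imaginary parts, we may assume that they are self-adjoint. A \emph{free function} in the variables $a=(a_1,\dots,a_l)$ and $x=(x_1,\dots,x_k)$ assigns an element of $\mathcal A$ to each tuple in $\mathcal A_h^{l+k}$, for every unital $C^*$-algebra $\mathcal A$. We require that on the tuples of norm at most $r$, for each $r$, it is a limit of non-commutative complex polynomials, uniformly in the tuple and in $\mathcal A$. It is \emph{self-adjoint} if all its values are. Polynomials are the main example, but one may also apply continuous functions to self-adjoint free functions. Free functions commute with unital $*$-homomorphisms and are uniformly continuous on bounded sets.

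A \emph{compression} of $T\in B(H)_h^l$ is a tuple $W^*TW\in M_n(\C)_h^l$, where $n\geq1$ and $W\colon\C^n\to H$ is an isometry. The compressions of size one are the points $\langle T\xi,\xi\rangle\in\R^l$ with $\|\xi\|=1$. Here is the main theorem.

\begin{thm}\label{main}
Let $p=(p_1,\dots,p_k)$ be self-adjoint free functions in $a_1,\dots,a_l,x_1,\dots,x_k$. Let $T\in B(H)_h^l$ and $R>0$, and assume that
\begin{enumerate}
\item[(i)] $p(b,x)\neq0$ whenever $b$ is a compression of $T$ and $x$ is a $k$-tuple of self-adjoint matrices of the same size with $\|x\|=R$, and
\item[(ii)] for some unit vector $\xi$, the map $[-R,R]^k\to\R^k$, $x\mapsto p(\langle T\xi,\xi\rangle,x)$, has non-zero topological degree over $0$.
\end{enumerate}
Then for every $\varepsilon>0$ there is $X\in B(H)_h^k$ with $\|X\|\le R$ such that $p(T,X)$ is compact and $\|p(T,X)\|<\varepsilon$. In addition, one can arrange that $p(T',X)=0$ for some $T'\in B(H)_h^l$ with $T'-T$ compact and $\|T'-T\|<\varepsilon$.
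\end{thm}

By (i), and because the unit sphere of $H$ is connected, the degree in (ii) does not depend on $\xi$. We denote it by $\kappa$. For $k=1$, condition (ii) only asks that a real function has opposite signs at $R$ and $-R$.

The proof rests on two propositions, in both of which we keep the hypotheses of the theorem. The first shows that the compressed equations can be solved. It is an instance of a classical fact about maps that commute with a circle action, see \cite{iv}, and we include the argument.

\begin{prop}\label{degree}
For every $n$ there is an isometry $W_0\colon\C^n\to H$ such that $x\mapsto p(W_0^*TW_0,x)$ has degree $\kappa^n$ over $0$ on the ball of radius $R$ in $M_n(\C)_h^k$.
\end{prop}
\begin{proof}
Choose the columns of $W_0$ one after another, each orthogonal to the earlier columns and to their images under $T_1,\dots,T_l$. Then $W_0^*TW_0$ is diagonal, so that $g(x)=p(W_0^*TW_0,x)$ commutes with conjugation by diagonal unitaries. On diagonal tuples, $g$ is a product of $n$ maps as in (ii) and has degree $\kappa^n$.

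Write $x=x'+x''$ for the decomposition into diagonal and off-diagonal parts. Let $0\le\theta\le1$ be a continuous function of $\|x''\|$ which equals $1$ near $0$, and put
$$\tilde g(x)=(1-\theta)\,g(x)+\theta\,(g(x')+x'').$$
If the support of $\theta$ is small, then $\tilde g$ is uniformly close to $g$ on the ball and has the same degree. The diagonal zeros of $\tilde g$ are isolated from the other zeros and contribute $\kappa^n$. Now let $q>n$ be an odd prime and $\lambda=\exp(2\pi i/q)$. Conjugation by ${\rm diag}(\lambda,\dots,\lambda^n)$ defines an action of $\mathbb Z/q\mathbb Z$ which commutes with $\tilde g$, preserves the orientation, and is free on the non-diagonal tuples. Hence the contribution of the other zeros is divisible by $q$. As $q$ can be arbitrarily large, this contribution vanishes.
\end{proof}

A solution $x$ of a compressed equation gives the operator $WxW^*$, which is in general far from solving the original equation, because $T$ moves vectors out of the range of $W$. One cannot hope to make this range almost invariant under $T$. Instead, we ask it to contain just $n$ vectors, which themselves depend on $W$ and $x$. The next proposition solves for the subspace and the matrices simultaneously.

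\begin{prop}\label{key}
Let $\Xi\colon\C^n\to H$ be linear. Let $m_1,\dots,m_l$ be polynomial maps from $M_n(\C)_h^l\times M_n(\C)_h^k\times M_n(\C)$ to $M_n(\C)$ with
$$m_j(u^*bu,u^*xu,u^*c)=u^*m_j(b,x,c)\qquad\text{for all }u\in U(n).$$
Then for every $\eta>0$ there are an isometry $W\colon\C^n\to H$ and a tuple $x\in M_n(\C)_h^k$ with $\|x\|<R$ such that, for $b=W^*TW$ and $c=W^*\Xi$,
$$p(b,x)=0\qquad\text{and}\qquad\Big\|(1-WW^*)\Big(\Xi+\sum_{j=1}^lT_jW\,m_j(b,x,c)\Big)\Big\|\le\eta .$$
\end{prop}
\begin{proof}
We may assume that $\eta<1/2$. Let $K$ be the Hilbert space of linear maps $\C^n\to H$ with the Hilbert--Schmidt norm $\|\cdot\|_2$, and take $W_0$ from Proposition \ref{degree}.

\emph{Step 1: a system that is linear in $W$ up to finitely many equations.}
Consider parameters $\zeta=(t,z)$, where $t\in[0,1]$ and
$$z=(b,x,c,y)\in M_n(\C)_h^l\times M_n(\C)_h^k\times M_n(\C)\times M_n(\C).$$
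Define a bounded complex-linear operator $L(\zeta)$ on $K$ by
$$L(\zeta)W=Wy-t\sum_{j=1}^lT_jW\,m_j(b,x,c).$$
The group $U(n)$ acts from the right by $W\mapsto Wu$ and $\zeta u=(t,u^*bu,u^*xu,u^*c,u^*y)$. We have $L(\zeta u)(Wu)=L(\zeta)W$. Therefore the positive operator $\Delta(\zeta)=L(\zeta)L(\zeta)^*$ satisfies $\Delta(\zeta u)=\Delta(\zeta)$. Note also that all $L(\zeta)$, and hence all $\Delta(\zeta)$, lie in one finite-dimensional space of operators.

In Step 2 we choose a smooth $U(n)$-invariant map $\zeta\mapsto e(\zeta)\in K$ with $\|e(\zeta)\|_2\le1$. The system to be solved is
\begin{gather}
L(\zeta)W=t\,\Xi+(1-t)W_0+\eta\, e(\zeta),\label{lin}\\
W^*W=1,\qquad b=W^*TW,\qquad c=W^*\Xi,\qquad p(b,x)=0.\label{fin}
\end{gather}
A solution with $t=1$ and $\|x\|<R$ proves the proposition: multiply \eqref{lin} from the left by $1-WW^*$.

For a solution with $\|x\|\le R$ we have $\|b\|\le\|T\|$ and $\|c\|\le\|\Xi\|$. Multiplying \eqref{lin} by $W^*$ then gives a bound for $\|y\|$ which does not depend on $e$. Fix a number $R'>1$ exceeding these three bounds, and put
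$$Z=\{z\mid\|x\|<R\text{ and }\|b\|,\|c\|,\|y\|<R'\}.$$
In view of (i), no solution has $z\in\partial Z$.

\emph{Step 2: keeping the solutions away from the non-Fredholm parameters.}
Let $\nu(\zeta)\geq0$ be the minimum of the essential spectrum of $\Delta(\zeta)$, so that $|\nu(\zeta)-\nu(\zeta')|\le\|\Delta(\zeta)-\Delta(\zeta')\|$. Put
$$\delta=\frac{\eta^2}{4n},\qquad\Sigma=\{\zeta\in[0,1]\times\overline Z\mid\nu(\zeta)\le\delta\}.$$
The set $\Sigma$ is compact and invariant. Cover it by finitely many invariant open sets
$$O_r=\{\zeta\mid\|\Delta(\zeta)-\Delta(\zeta_r)\|<\delta\},\qquad\zeta_r\in\Sigma .$$
The spectral subspace of $\Delta(\zeta_r)$ for the interval $[0,2\delta]$ is infinite-dimensional. So we can successively pick unit vectors $v_r$ in these subspaces such that $v_r$ is orthogonal to $\Xi$, to $W_0$, and to $v_s$ and $\Delta(\zeta)v_s$ for all $s<r$ and all $\zeta$. Indeed, these vectors span a finite-dimensional subspace of $K$.

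Choose smooth invariant real functions $\varphi_r$ supported in $O_r$ such that $\sum_r\varphi_r^2\le1$, with equality on $\Sigma$. To obtain them, take a partition of unity subordinate to the $O_r$ and the complement of $\Sigma$, average it over $U(n)$, and divide by the square root of its sum of squares. We define
$$e(\zeta)=\sum_r\varphi_r(\zeta)\,v_r .$$
Then $\|e(\zeta)\|_2\le1$, with equality on $\Sigma$, and $e(\zeta)=0$ whenever $\nu(\zeta)\geq2\delta$. The orthogonality relations give
$$\|L(\zeta)^*e(\zeta)\|_2^2=\sum_r\varphi_r(\zeta)^2\,\langle\Delta(\zeta)v_r,v_r\rangle\le3\delta .$$
Suppose that $(\zeta,W)$ is a solution with $\zeta\in\Sigma$. Taking the inner product of \eqref{lin} with $e(\zeta)$, and using $\|W\|_2=\sqrt n$, we find
$$\eta=\langle L(\zeta)W,e(\zeta)\rangle=\langle W,L(\zeta)^*e(\zeta)\rangle\le\sqrt{3n\delta}<\eta .$$
Thus there is no solution with $\zeta\in\Sigma$.

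\emph{Step 3: reduction to finite dimensions.}
If $\nu(\zeta)>0$, then $L(\zeta)$ has closed range of finite codimension. The index of such operators, with values in $\mathbb Z\cup\{\infty\}$, is locally constant \cite[IV, \S5]{kato}. Hence
$$\Omega=\{\zeta\in[0,1]\times Z\mid\nu(\zeta)>\delta\text{ and }{\rm ind}\,L(\zeta)=0\}$$
is invariant and open in $[0,1]\times Z$, and $L(\zeta)$ is Fredholm of index zero on the compact set $\overline\Omega$. A point of $\overline\Omega\setminus\Omega$ lies in $\Sigma$ or has $z\in\partial Z$. By Steps 1 and 2, every solution with $\zeta\in\overline\Omega$ therefore has $\zeta\in\Omega$.

By compactness, there is a finite-dimensional complex subspace $Y\subset K$ such that $L(\zeta)K+Y=K$ for all $\zeta\in\overline\Omega$. We enlarge $Y$ so that it contains $\Xi$, $W_0$ and all $v_r$. The spaces $L(\zeta)^{-1}(Y)$ are the kernels of a smooth family of surjections $K\to K/Y$. They form a complex vector bundle $N$ over $\overline\Omega$ of rank $\dim Y$, which is smooth over $\Omega$. Put
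$$M=\{(\zeta,W)\in N\mid\zeta\in\Omega\text{ and }W\text{ is injective}\}.$$
This is an oriented finite-dimensional manifold, whose boundary consists of the parts with $t=0$ and $t=1$. The compact connected group $U(n)$ acts freely on it, so $M/U(n)$ is again an oriented manifold with boundary.

Subtracting the right-hand sides from the left-hand sides in \eqref{lin} and \eqref{fin} gives a continuous map
$$\sigma\colon M\to F=Y\oplus M_n(\C)_h\oplus M_n(\C)_h^l\oplus M_n(\C)\oplus M_n(\C)_h^k .$$
It is equivariant if $U(n)$ acts trivially on $Y$, by $c\mapsto u^*c$ on $M_n(\C)$, and by conjugation on the other summands. So $\sigma$ is a section of the oriented vector bundle $M\times_{U(n)}F$ over $M/U(n)$. The rank of this bundle is
$$\dim_\R Y+(l+k+3)n^2=\dim\big(M/U(n)\big)-1 .$$
The solutions with $\zeta\in\overline\Omega$ form a closed subset of the sphere bundle of radius $\sqrt n$ in $N$, and all of them lie in $M$. Thus the section has a compact zero set. Consequently, its algebraic numbers of zeros over $t=0$ and over $t=1$ are defined and agree, by the cobordism invariance of intersection numbers \cite[Chapter 5]{hirsch}. It remains to show that the first of these numbers is not zero.

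\emph{Step 4: counting at $t=0$.}
Here $L(\zeta)W=Wy$, and $\nu(\zeta)$ is the least eigenvalue of $y^*y$. So $y$ is invertible on this part of $M$, and each orbit contains exactly one point with $y$ positive definite. These points form a slice for the action, which trivializes the bundle. As coordinates on the slice we use $V=Wy\in Y$ together with $y,b,c,x$.

For a solution, $Wy=W_0+\eta e(\zeta)$ gives $\nu(\zeta)\geq(1-\eta)^2>2\delta$. Hence $e$ vanishes near the solutions, and there
$$\sigma=\big(V-W_0,\ y^{-1}V^*Vy^{-1}-1,\ b-W^*TW,\ c-W^*\Xi,\ p(b,x)\big),\qquad W=Vy^{-1}.$$
The first four components do not involve $x$. Their only common zero is
$$(V,y,b,c)=(W_0,\,1,\,W_0^*TW_0,\,W_0^*\Xi),$$
where their Jacobian is block triangular with diagonal blocks $1,-2,1,1$. A small connected neighbourhood of this point, multiplied by the ball $\|x\|<R$, lies in the slice. On this product we can deform the last component to $p(W_0^*TW_0,x)$ without changing the zero set. By the product formula for the degree and Proposition \ref{degree}, the algebraic number of zeros is $\pm\kappa^n\neq0$.
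\end{proof}

To pass from these finite-dimensional solutions to $B(H)$, we use the following theorem of Voiculescu \cite{voi}. Let $\mathcal A\subset B(H)$ be a separable unital $C^*$-subalgebra. Let $\pi$ be a unital representation of $\mathcal A$ on a separable Hilbert space $H_\pi$ which vanishes on the compact operators in $\mathcal A$. Then there are unitaries $U_m\colon H\to H\oplus H_\pi$ such that, for each $S\in\mathcal A$, the operators $U_m^*(S\oplus\pi(S))U_m-S$ are compact and tend to zero in norm.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\xi_1,\xi_2,\dots$ be an orthonormal basis of $H$, and fix $r\geq1$. We index the standard basis of a space $\C^n$, $n=n_r$, by the numbers $1\le i\le r$ together with the triples $(j,w,i)$. Here $1\le j\le l$, $1\le i\le r$, and $w$ is a word of length less than $r$ in the letters $a_1,\dots,a_l,x_1,\dots,x_k$, possibly empty. Let $\Xi$ have $\xi_i$ in column $i$, and zero in the columns indexed by triples. Let $m_j(b,x,c)$ have $w(b,x)c_i$ in column $(j,w,i)$, where $c_i$ is column $i$ of $c$, and zero in all other columns.

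Proposition \ref{key} applies to these data. It gives $W$, $x$ and $b=W^*TW$ with $\|x\|<R$, $p(b,x)=0$ and
$$\|\xi_i-WW^*\xi_i\|\le\eta,\qquad\|(T_jW-Wb_j)\,w(b,x)W^*\xi_i\|\le\eta$$
for all indices $i$ and $(j,w,i)$. Put $X=WxW^*$, so that $XW=Wx$. Consider the error
$$\|w(T,X)\xi_i-W\,w(b,x)W^*\xi_i\| .$$
It is at most $\eta$ for the empty word. If a letter is added on the left of a word of length less than $r$, the new error is at most $\max(\|T\|,R)$ times the old one, plus $\eta$. For small $\eta$, the error is therefore at most $1/r$ for all $i\le r$ and all words of length at most $r$. We denote the objects so obtained by $W^{(r)},x^{(r)},b^{(r)},X^{(r)}$.

Fix a non-principal ultrafilter on $\N$. Let $\hat H\supset H$ be the Hilbert space ultrapower of $H$, and let $\hat K$ be the ultraproduct of the spaces $\C^{n_r}$. Our sequences define an isometry $\hat W\colon\hat K\to\hat H$, self-adjoint tuples $\hat T,\hat X$ on $\hat H$, and self-adjoint tuples $\hat b,\hat x$ on $\hat K$. We have $p(\hat b,\hat x)=0$ and
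$$w(\hat T,\hat X)\xi_i=\hat W\,w(\hat b,\hat x)\hat W^*\xi_i\qquad\text{for all words $w$ and all $i$.}$$
Let $H'$ be the closed span of the vectors on the left. It is separable, contains $H$, and reduces $(\hat T,\hat X)$. The displayed identity shows that $(\hat T,\hat X)|_{H'}$ is unitarily equivalent, by means of $\hat W$, to the restriction of $(\hat b,\hat x)$ to a reducing subspace. Hence $p(\hat T|_{H'},\hat X|_{H'})=0$.

Let $\mathcal A$ be the unital $C^*$-algebra generated by $T$. It acts on $H'$, and this action is the sum of the identity representation on $H$ and a representation $\pi$ on $H'\ominus H$. A vector in $\hat H\ominus H$ is represented by a bounded sequence that tends weakly to zero along the ultrafilter. Thus $\pi$ vanishes on the compact operators in $\mathcal A$. Voiculescu's theorem now provides a unitary $U\colon H\to H'$ such that $T'=U^*\hat TU$ differs from $T$ by compact operators of arbitrarily small norm. For $X=U^*\hat XU$ we get $\|X\|\le R$ and $p(T',X)=0$. Finally, $p(T,X)$ is small by uniform continuity, and it is compact because $T$ and $T'$ have the same image in the Calkin algebra.
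\end{proof}

Let us compare this with the classical degree theories in infinite dimensions. The degree of Leray and Schauder \cite{lsch} requires a compact perturbation of the identity. Maps that are linear up to finitely many parameters were studied by \v Snirel'man \cite{sn} and by Fitzpatrick and Pejsachowicz \cite{fp}, and Step 3 is a finite-dimensional reduction in that tradition. Those theories require the linear operators to be Fredholm, which our $L(\zeta)$ are not in general. What replaces this assumption is the small term $\eta e(\zeta)$. It points into an approximate cokernel, and so removes all solutions before the Fredholm property is lost. The use of matrix degrees to solve equations over infinite objects goes back to Gerstenhaber and Rothaus \cite{gr}, and is usually combined with an assumption that the coefficients can be approximated by matrices, see \cite{pestov}. Theorem \ref{main} has no assumption of this kind. We know of no earlier result that covers general polynomial equations such as \eqref{first}.

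\begin{crl}\label{exact}
Under the hypotheses of Theorem \ref{main}, the image of the equation $p(T,X)=0$ in the Calkin algebra has a self-adjoint solution there. The equation itself has a self-adjoint solution in a $C^*$-algebra that contains $B(H)$ unitally, and for this $H$ need not be separable. Both solutions have norm at most $R$.
\end{crl}
\begin{proof}
The first claim is immediate. For the second, decompose $H$ into separable infinite-dimensional subspaces that reduce $T$. Conditions (i) and (ii) pass to each summand. Taking direct sums, we find $X^{(m)}\in B(H)_h^k$ with $\|X^{(m)}\|\le R$ and $\|p(T,X^{(m)})\|\le1/m$. This sequence is a solution in $\ell^\infty(\N,B(H))/c_0(\N,B(H))$, which contains $B(H)$ as the constant sequences.
\end{proof}

We come to polynomial equations. As in \cite{nt}, a polynomial with coefficients in an algebra is a sum of terms $C_0x_{i_1}C_1\cdots x_{i_d}C_d$, and the involution reverses the order and takes adjoints of the coefficients. The next result is the operator version of the three existence theorems of \cite{nt}. The terms of lower order are completely arbitrary.

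\begin{crl}\label{poly}
Let $q_1,\dots,q_k$ be self-adjoint homogeneous polynomials in $k$ variables, of degrees $d_1,\dots,d_k\geq1$, with coefficients in $M_n(\C)$. Assume that they are non-degenerate on operators, that is, $0$ is their only common zero in $M_n(B(H))_h^k$. Assume further that all $d_i$ are odd or, more generally, that the induced self-map of the unit sphere of $M_n(\C)_h^k$ has non-zero topological degree.

Let $\mathcal A$ be a unital $C^*$-algebra. Let $p_1,\dots,p_k$ be self-adjoint polynomials with coefficients in $M_n(\mathcal A)$ such that $p_i-q_i$ has degree less than $d_i$. Then the following hold.
\begin{enumerate}
\item[(a)] The $p_i$ have a common zero in $M_n(\mathcal B)_h^k$ for some $C^*$-algebra $\mathcal B$ containing $\mathcal A$ unitally.
\item[(b)] If $\mathcal A$ is the Calkin algebra, one can take $\mathcal B=\mathcal A$.
\item[(c)] If $\mathcal A=B(H)$, there is $X\in M_n(B(H))_h^k$ for which all $p_i(X)$ are compact and of arbitrarily small norm.
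\end{enumerate}
\end{crl}
\begin{proof}
Expand unknowns and equations in a real basis of $M_n(\C)_h$. This gives $kn^2$ self-adjoint equations in $kn^2$ self-adjoint unknowns over $\mathcal A$, whose leading forms have scalar coefficients and satisfy the same hypotheses. So we may assume that $n=1$. By representing $\mathcal A$ faithfully on an infinite-dimensional Hilbert space in (a), and by lifting the coefficients in (b), we may write the system as $p(T,X)=0$. Here $T$ is a tuple of self-adjoint operators, and $p_i(a,x)-q_i(x)$ is a self-adjoint polynomial of degree less than $d_i$ in $x$.

There is $\gamma>0$ such that $\|q(x)\|\geq\gamma$ for all self-adjoint matrix tuples $x$ of norm one and of any size. Otherwise, a sequence of such tuples would define a zero of $q$ of norm one in an algebra $\prod_mM_{n_m}(\C)/\bigoplus_mM_{n_m}(\C)$. This zero generates a separable $C^*$-algebra, which acts faithfully on $H$, contradicting non-degeneracy.

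So if $\|x\|=R$, then $\|q_i(x)\|\geq\gamma R^{d_i}$ for some $i$, whereas $\|p_i(b,x)-q_i(x)\|=O(R^{d_i-1})$ uniformly for $\|b\|\le\|T\|$. For large $R$ this proves (i). It also shows that the linear homotopy from $p$ to $q$ has no zero with $\|x\|=R$. Hence the degree in (ii) is the degree of $q$ on the sphere of $\R^k$. If all $d_i$ are odd, then $q$ is an odd map, and this degree is odd by Borsuk's theorem. Now apply Theorem \ref{main} and Corollary \ref{exact}.
\end{proof}

The same reasoning answers the question with which we began, although the leading form of \eqref{first} has an operator coefficient. If $A\geq\gamma>0$, then every compression $a$ of $A$ satisfies $\gamma\le a\le\|A\|$, and so
$$\|xaxax\|=\|a^{-1/2}(a^{1/2}xa^{1/2})^3a^{-1/2}\|\geq\gamma^3\|A\|^{-1}\|x\|^3 .$$
This gives (i) for large $R$, and (ii) holds because a real cubic changes sign. Thus \eqref{first} becomes solvable in $B(H)_h$ after an arbitrarily small compact self-adjoint perturbation of $E$. Without any perturbation, it is solvable in the Calkin algebra and in a larger $C^*$-algebra.

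The leading form cannot have arbitrary operator coefficients. If $S$ is the unilateral shift, then $\|SXS^*\|=\|X\|$, but $SXS^*=1$ has no solution in any $C^*$-algebra containing $B(H)$ unitally. The error term cannot be dropped either, even for a monic cubic in one variable.

\begin{exm}
On $H=\C\oplus L^2[0,1]$, let $P$ be the projection onto $\C$. Let $B$ be zero on $\C$ and multiplication by $s-1$ on $L^2[0,1]$, where $s$ is the coordinate function. Let $C$ be the self-adjoint off-diagonal operator that sends $1\in\C$ to the function $s/2$. We claim that
$$X^3+BXP+PXB=C$$
has no solution in $B(H)_h$. For a solution, $X^3$ anticommutes with $2P-1$, and hence so does its self-adjoint cube root $X$. Thus $X$ is off-diagonal, and $v=X1\in L^2[0,1]$ satisfies
$$(\|v\|^2-1+s)\,v(s)=s/2 .$$
If $\|v\|\geq1$, this gives $|v(s)|\le1/2$ almost everywhere, a contradiction. If $\|v\|<1$, then $v$ has a pole at $1-\|v\|^2\in(0,1]$ and is not square integrable.
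\end{exm}

Corollary \ref{poly} also covers equations of even degree. Consider an unknown $Z=X_1+iX_2$ which need not be self-adjoint, and an equation
$$Z^2+ZZ^*-Z^*Z+\sum_j\big(A_jZB_j+C_jZ^*D_j\big)=E$$
with finitely many arbitrary operator coefficients. The leading form vanishes if and only if $X_1X_2=-X_2X_1$ and $X_1^2-X_2^2=4iX_1X_2$. In the last equation, the left side commutes with $X_1$ and the right side anticommutes with it. Hence $X_1^2X_2=0$, so $X_1X_2=0$ and $X_1^2=X_2^2$. It follows that $X_1^4=X_1^2X_2^2=0$, and thus $Z=0$. On scalars the leading form is $z\mapsto z^2$, which has degree two. So every such equation is solvable modulo compact operators. In contrast, the Fredholm index shows that $Z^2=S$ is not. In particular, non-degeneracy on $M_n(\C)_h^k$ alone would not suffice in Corollary \ref{poly}.

The next example extends to operators the theorem of Hillar and Johnson \cite{hj} on symmetric word equations in positive definite matrices. Armstrong and Hillar \cite{ah} proved that theorem by means of the topological degree.

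\begin{exm}
Let $B_1,\dots,B_{d-1},C$ be positive invertible operators with $B_i=B_{d-i}$. Then
$$XB_1XB_2\cdots B_{d-1}X=C$$
has a positive invertible solution up to an arbitrarily small compact error, and exact ones as in Corollary \ref{exact}.

To see this, choose $\gamma>0$ such that all coefficients lie between $\gamma$ and $1/\gamma$. Consider the positive semidefinite solutions $x$ of all matrix equations $xb_1x\cdots b_{d-1}x=c$ whose coefficients obey these bounds. If their norms were unbounded, then normalizing and passing to a quotient as in the proof of Corollary \ref{poly} would give an operator $y\geq0$ of norm one and positive invertible operators $b_i$ with
$$y^{1/2}\,(y^{1/2}b_1y^{1/2})\cdots(y^{1/2}b_{d-1}y^{1/2})\,y^{1/2}=0 .$$
This is impossible, since each factor maps $(\ker y)^\perp$ injectively into itself. Moreover, $\gamma\|v\|\le\|cv\|\le(\|x\|/\gamma)^{d-1}\|xv\|$ for every vector $v$. So the spectra of all these solutions lie in one open interval $(\mu-R,\mu+R)$ with $\mu>R>0$. With $X-\mu$ as the unknown, this gives (i). The scalar equation has a simple positive root, which lies in this interval and is the only one there, and this gives (ii).
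\end{exm}

\vspace{0.2cm}

In the remainder of the note we leave polynomials and use the full generality of Theorem \ref{main}. It contains a non-commutative form of Brouwer's fixed point theorem, which by \cite{ls} is false for general Lipschitz maps of the same ball.

\begin{thm}\label{brouwer}
Let $f=(f_1,\dots,f_k)$ be self-adjoint free functions and $T\in B(H)_h^l$. Assume that $X\mapsto f(T,X)$ maps the closed unit ball of $B(H)_h^k$ into itself. Then for every $\varepsilon>0$ there is $X$ in this ball such that $X-f(T,X)$ is compact and of norm less than $\varepsilon$. In particular, the map has a fixed point in the Calkin algebra, and one in a $C^*$-algebra containing $B(H)$.
\end{thm}
\begin{proof}
Let $\chi(s)=\max(-1,\min(1,s))$ and $p(a,x)=x-\chi(f(a,x))$. For $R=2$, condition (i) is clear, and the degree in (ii) equals one. Theorem \ref{main} gives $X$ and $T'$ with $X=\chi(f(T',X))$, so that $\|X\|\le1$. Then $\|f(T,X)\|\le1$, and therefore $X-f(T,X)=p(T,X)$ is compact and of norm less than $\varepsilon$. The last assertion follows as in Corollary \ref{exact}.
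\end{proof}

\begin{exm}\label{kerv}
Let $G$ be any group, and let $w\in G\ast\langle z\rangle$ have exponent sum one in $z$. The equation $w=1$ can be rewritten as
$$z=\prod_{j=1}^lz^{n_j}g_jz^{-n_j},\qquad g_j\in G,\ n_j\in\mathbb Z .$$
Represent $G$ faithfully by unitaries on $H=\ell^2(G\times\N)$, which need not be separable, and write $g_j=\exp(iT_j)$ with $T_j\in B(H)_h$. For $Z=X_1+iX_2$, put $Z^{[m]}=Z^m$ if $m\geq0$ and $Z^{[m]}=(Z^*)^{-m}$ if $m<0$. The free function
$$u(T,Z)=\prod_{j=1}^l\exp\big(iZ^{[n_j]}T_jZ^{[-n_j]}\big)$$
takes unitary values for all arguments. So the real and imaginary parts of $Z-u(T,Z)$ satisfy (i) and (ii) with $R=2$. By Corollary \ref{exact}, there is a fixed point $Z=u(T,Z)$ in a $C^*$-algebra $\mathcal B\supset B(H)$. It is automatically unitary, and hence solves $w=1$ in the unitary group of $\mathcal B$. Thus $G$ embeds into $(G\ast\langle z\rangle)/\langle\!\langle w\rangle\!\rangle$.

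This implies the Kervaire conjecture: for $G\neq1$, the group $G\ast\mathbb Z$ is not the normal closure of one element. The conjecture is due to Gerstenhaber and Rothaus \cite{gr} for finite groups and to Klyachko \cite{kl} for torsion-free groups. It was proved in general in \cite{oa1}, and for non-singular systems in \cite{oa2}. We claim only this derivation, not the statement.
\end{exm}

\begin{thebibliography}{99}

\bibitem{ah} S.~N. Armstrong and C.~J. Hillar, \emph{Solvability of symmetric word equations in positive definite letters}, J. London Math. Soc. (2) \textbf{76} (2007), 777--796.

\bibitem{fp} P.~M. Fitzpatrick and J. Pejsachowicz, \emph{Orientation and the Leray--Schauder theory for fully nonlinear elliptic boundary value problems}, Mem. Amer. Math. Soc. \textbf{101} (1993), no.~483.

\bibitem{gr} M. Gerstenhaber and O.~S. Rothaus, \emph{The solution of sets of equations in groups}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 1531--1533.

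\bibitem{hj} C.~J. Hillar and C.~R. Johnson, \emph{Symmetric word equations in two positive definite letters}, Proc. Amer. Math. Soc. \textbf{132} (2004), 945--953.

\bibitem{hirsch} M.~W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{in} M. Illmer and T. Netzer, \emph{A note on polynomial equations over algebras}, arXiv:2209.14725.

\bibitem{iv} J. Ize and A. Vignoli, \emph{Equivariant Degree Theory}, de Gruyter, 2003.

\bibitem{kak} S. Kakutani, \emph{Topological properties of the unit sphere of a Hilbert space}, Proc. Imp. Acad. Tokyo \textbf{19} (1943), 269--271.

\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem{kl} A.~A. Klyachko, \emph{A funny property of sphere and equations over groups}, Comm. Algebra \textbf{21} (1993), 2555--2575.

\bibitem{lsch} J. Leray and J. Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{51} (1934), 45--78.

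\bibitem{ls} P.~K. Lin and Y. Sternfeld, \emph{Convex sets with the Lipschitz fixed point property are compact}, Proc. Amer. Math. Soc. \textbf{93} (1985), 633--639.

\bibitem{nt} T. Netzer and A. Thom, \emph{About the solvability of matrix polynomial equations}, arXiv:1608.04204.

\bibitem{oa1} OpenAI, \emph{The Kervaire theorem for groups}, preprint, September 2026, github.com/openai/math.

\bibitem{oa2} OpenAI, \emph{Nonsingular systems of equations over arbitrary groups}, preprint, October 2026, github.com/openai/math.

\bibitem{pestov} V.~G. Pestov, \emph{Hyperlinear and sofic groups: a brief guide}, Bull. Symbolic Logic \textbf{14} (2008), 449--480.

\bibitem{sn} A.~I. \v Snirel'man, \emph{The degree of a quasi-ruled mapping and a nonlinear Hilbert problem}, Mat. Sb. \textbf{89} (1972), 366--389.

\bibitem{voi} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

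\end{thebibliography}

\end{document}
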